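\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}\def\Qb{\overline{\mathbb Q}}
\def\Ga{{\mathbb G}_a}\def\Gm{{\mathbb G}_m}\def\Gb{\overline G}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\renewcommand\thesubsection{\arabic{subsection}}

\title[Divisibility in Somos sequences]{Divisibility in Somos Sequences\,:\\ nothing beyond Lucas and Ward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morgan Ward found divisibility sequences that obey a bilinear recursion in place of a linear one. They have finite rank: they satisfy a Somos relation of every large gap, with boundedly many terms. So do linear recurrence sequences, every Somos~$4$, $5$, $6$ and $7$, and sequences of theta values of any genus. We determine all the divisibility sequences of finite rank with non-zero terms in a number field. Each is a product of factors of $h$, of Lucas sequences, and of Ward's sequences; higher genus contributes nothing. The main step is a Hadamard quotient theorem for sequences of finite rank.
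\end{abstract}

\maketitle

\subsection{Divisibility sequences, linear and elliptic}
Morgan Ward's memoir \cite{Wa} studies integer sequences $(W_h)$ with $W_1=1$ which satisfy
\begin{equation}\label{eq:ward}
W_{h-m}W_{h+m}=W_m^2W_{h-1}W_{h+1}-W_{m-1}W_{m+1}W_h^2
\end{equation}
and are \emph{divisibility sequences}: $W_h$ divides $W_{jh}$ for all $j$. Two kinds of solution were already known, the sequence $(h)$ and the Lucas sequences, which are $(\gamma^h-1)$ up to a geometric factor. Ward found a third kind, attached to elliptic curves. Would a longer relation than \eqref{eq:ward} have produced a fourth?

For linear recursions the corresponding question goes back to Hall \cite{Ha}. B\'ezivin, Peth\H{o} and van der Poorten \cite{BPP} showed that a linear divisibility sequence divides a product of Lucas sequences and a power of $h$, up to a constant, and Granville \cite{Gr} gave the exact list. The tool behind this is Pisot's conjecture, now van der Poorten's \emph{Hadamard quotient theorem} \cite{vdP,Ru}: if the termwise quotient of two linear recurrence sequences in characteristic zero is defined and lies in a finitely generated ring, then it is itself a linear recurrence sequence.

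\subsection{Somos sequences of finite rank}
Van der Poorten and Swart \cite{PS} prove that a Somos~$4$ satisfies a three-term Somos relation of every larger gap. For even gaps these read
$$
A_{h-m}A_{h+m}=W_m^2A_{h-1}A_{h+1}-W_{m-1}W_{m+1}A_h^2\,.
$$
We take that property as our definition, but allow any bounded number of terms.

Throughout, a sequence $(A_h)$ has its terms in a number field, and they are non-zero for all large $h$. Sequences that agree for large $h$ are identified. Following Avdeeva and Bykovskii \cite{AB}, we say that $(A_h)$ has \emph{finite rank} if the sequences
$$
h\mapsto A_{h-m}A_{h+m}\quad\text{and}\quad h\mapsto A_{h-m}A_{h+m+1}\qquad(m=0,1,2,\ldots)
$$
span a space of finite dimension. We call $(A_h)$ a \emph{divisibility sequence} if, outside a fixed finite set of primes and from some $h$ on, $A_h$ is integral and divides every $A_{jh}$.

Linear recurrence sequences have finite rank, and so do sequences of theta values $\vartheta(z+hu)$, by the addition formula. Every Somos sequence of gap at most $7$ has finite rank; see Beluhov \cite{Be}, who settles gap $7$ and describes the earlier work of Hone, Fedorov and Ustinov on gap $6$. It is immediate from the definition that finite rank passes to products and to the subsequences $(A_{Nh+a})_h$.

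We show below that this class holds no fourth kind of divisibility sequence. Theorem~\ref{th:ward} gives the exact list. It rests on Theorem~\ref{th:hadamard} and Corollary~\ref{co:key}, which carry the Hadamard quotient theorem over to sequences of finite rank.

As in \cite{PS}, put $e_h=A_{h-1}A_{h+1}/A_h^2$. Then
\begin{equation}\label{eq:pq}
\begin{aligned}
p_m(h)&:=\frac{A_{h-m}A_{h+m}}{A_h^2}=\prod_{|i|<m}e_{h+i}^{\,m-|i|}\,,\\
q_m(h)&:=\frac{A_{h-m}A_{h+m+1}}{A_hA_{h+1}}=p_m(h)\,e_{h+1}\cdots e_{h+m}\,.
\end{aligned}
\end{equation}
Finite rank says that the $p_m$ and $q_m$ span a space of finite dimension. Notice that
\begin{equation}\label{eq:shift}
e_{h+m}=\frac{q_m(h)\,p_{m-1}(h)}{p_m(h)\,q_{m-1}(h)}\qquad(m\ge1).
\end{equation}

\subsection{The group behind a sequence}
Varieties are over $\Qb$ unless we say otherwise. A \emph{progression} is a sequence $x_h=M+hP$ in a connected commutative algebraic group $G$ in which the multiples of $P$ are Zariski dense. Each $(x_{Nh+a})_h$ is then a progression too. For a function $f$ and a subscheme or divisor $Y$ on $G$ we write
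$$
f_i(x)=f(x+iP),\qquad Y_i=Y-iP.
$$
By density, the translates $Z_i$ of a prime divisor $Z$ are all distinct. Recall that $G$ is an extension of an abelian variety by a group $\Ga^a\times\Gm^b$. We need three further known facts.

\begin{enumerate}
\item[(F1)] Over any algebraically closed field of characteristic zero, a proper closed subset of $G$ contains $x_h$ for only finitely many $h\in\Z$ \cite{CS}.
\item[(F2)] $G$ has a smooth projective compactification $\Gb$ on which it acts by translation, and the logarithmic height satisfies $\hgt(x_h)=O(h^2)$ \cite{Se}. We fix a projective embedding of $\Gb$ and write $\partial=\Gb\setminus G$.
\item[(F3)] If the iterates of a birational self-map of an irreducible variety have bounded degree, then some iterate is an element of a connected algebraic group acting on a birational model of the variety \cite{We,Ca}.\footnote{This is Weil's regularisation theorem. It is stated over $\C$ in \cite{Ca}, and passes to $\Qb$ by specialising the model, the group and the element.}
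\end{enumerate}

Say that a sequence of finite rank \emph{lives on} the progression $(x_h)$ if $e_h=f(x_h)$ for all large $h$, where $f$ is a rational function on $G$. The next proposition is a discrete form of the principle, due to Weierstra\ss\ and Painlev\'e, that an addition law comes from a group.

\begin{proposition}\label{pr:group}
Given finitely many sequences of finite rank, there are an integer $N\ge1$ and a progression $(hP)$ such that, for each of the sequences $(A_h)$ and each $a$, the subsequence $(A_{Nh+a})_h$ lives on $\bigl((Nh+a)P\bigr)_h$.
\end{proposition}

\begin{proof}
Take one of the sequences. Some $p_r$ with $r\ge2$ is a linear combination of $p_0,\ldots,p_{r-1}$. With $n=2r-2$, that is a recursion
$$
e_he_{h+n}=\Phi(e_{h+1},\ldots,e_{h+n-1}),
$$
where $\Phi$ is a Laurent polynomial. So for large $h$ the points $y_h=(e_h,\ldots,e_{h+n-1})$ satisfy $y_{h+1}=Ty_h$, where $T$ is a birational map of $\Gm^n$ that is a local isomorphism at each of them.

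The Zariski closures of the tails of $(y_h)$ stabilise, say at $X$. Then $T$ permutes the components of $X$ birationally. Choose $N$ so that $T^N$ preserves each one, and let $X^a$ be the stable closure of the tails of $(y_{Nh+a})_h$. Each $X^a$ lies in a single component of $X$. The $X^a$ cover $X$, and they have equal dimensions because $T$ carries $X^a$ birationally to $X^{a+1}$. Hence each $X^a$ is a component of $X$. The same holds for every multiple of $N$.

For large $h\equiv a\pmod N$, the numbers $p_m(h)$ and $q_m(h)$ are the values at $y_h$ of non-zero rational functions on $X^a$. By density these functions span a space of finite dimension. By \eqref{eq:shift}, every coordinate of every iterate of $T^N$ on $X^a$ is a quotient of two members of one fixed space of finite dimension. So the iterates have bounded degree.

Now apply (F3) and replace $N$ by a multiple. For each $a$, the map $T^N$ becomes an element $P_a$ of a connected group $G_a$ acting on a model of $X^a$, and we may suppose that the powers of $P_a$ are dense in $G_a$. Let $\Omega$ be a non-empty open set common to $X^a$ and that model, and pick a large $b\equiv a$ with $y_b\in\Omega$. By (F1), $P_a^hy_b\in\Omega$ for all large $h$. For such $h$ the maps $P_a^h$ and $T^{Nh}$ are both regular at $y_b$ as maps to $X^a$, so $y_{Nh+b}=P_a^hy_b$. Thus $e_{Nh+b}$ is the value at $P_a^h$ of a fixed rational function on $G_a$.

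Finally, take one $N$ for all the given sequences, and let $\mathbf P$ be the point $(P_a)$ in the product of all the groups found. Choose $k\ge1$ so that the closure $G$ of $\Z k\mathbf P$ is connected. It maps onto each factor. Choose $P\in G$ with $kNP=k\mathbf P$, and rename $kN$ as $N$. For every $a$, the sequence $(e_{Nh+a})_h$ is now given by a rational function of $hNP$. Hence so is $p_N(Nh+a)$, which is the ratio $e$ of the subsequence $(A_{Nh+a})_h$. A translation by $aP$ completes the proof.
\end{proof}

\begin{proposition}\label{pr:divisor}
If $(A_h)$ lives on $(x_h)$, there is a unique divisor $D$ on $G$ with
$$
\dv f=D_1+D_{-1}-2D,
$$
and $D$ is effective. We call it the divisor of the sequence. Suppose that $(B_h)$ also lives on $(x_h)$, with divisor $D'$. If $D\le D'$ then $(B_h/A_h)$ has finite rank. If $D=D'$ then $B_h/A_h=c\,\alpha^h\beta^{h^2}$ for some constants $c$, $\alpha$, $\beta$.
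\end{proposition}

\begin{proof}
Substituting $f_i$ for $e_{h+i}$ in \eqref{eq:pq} makes the $p_m$ and $q_m$ into functions on $G$, and by (F1) they span a space of finite dimension. Hence they have only finitely many polar components between them, and their orders along any one prime divisor of $\Gb$ are bounded.

Fix a prime divisor $Z$ of $G$. Define $u\colon\Z\to\Z$ by $u(j)=0$ for $j\ll0$ and
$$
u(j+1)+u(j-1)-2u(j)=\ord_{Z_j}f.
$$
Then $u(j)=sj+t$ for $j\gg0$, and
$$
\ord_{Z_j}p_m=u(j+m)+u(j-m)-2u(j).
$$
Boundedness in $m$ gives $s=0$. For $|j|$ large this order is non-negative for all $m$. Taking $j\ll0$ gives $u\ge0$ everywhere, and taking $j\gg0$ gives $u\ge t$ everywhere. So $t=0$, and $u$ is non-negative with finite support. Add up $\sum_ju(j)Z_j$ over the finitely many orbits $\{Z_j\}$ that meet $\dv f$. This gives $D$, and no other divisor will do.

Now let $E=D'-D\ge0$, and let $f$, $p_m$, $q_m$ refer to $(B_h/A_h)$. On $G$ we have
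$$
\dv p_m=E_m+E_{-m}-2E,\qquad \dv q_m=E_{m+1}+E_{-m}-E_1-E.
$$
These functions are quotients of the corresponding functions for $B$ and $A$, so their orders along the components of $\partial$ are bounded. Their poles on $\Gb$ are therefore bounded by one divisor, and they span a space of finite dimension.

If $E=0$, then $f$ has no zero or pole on $G$. The components of $\partial$ are stable under translation, so along each of them $\ord p_m=m^2\ord f$. This forces $\ord f=0$. Thus $f$ is constant, which gives the last claim.
\end{proof}

Divisors add when sequences are multiplied, and they pull back under surjective homomorphisms. The formula for $\dv p_N$ shows that $(A_{Nh+a})_h$ lives on $(x_{Nh+a})_h$ with the same divisor as $(A_h)$.

Let $H$ be the smallest algebraic subgroup of $G$ for which $G/H$ is linear. It is connected. We call a divisor \emph{linear} if it is stable under $H$. The coordinate ring of $G/H\cong\Ga^a\times\Gm^b$ is factorial, so an effective linear divisor is $\dv\ell$ for some $\ell$ in that ring. It is then the divisor of the linear recurrence sequence $\bigl(\ell(x_h)\bigr)$.

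\subsection{Sequences of dimension one}
Let $C$ be a connected group of dimension one, $Q\in C$ a point of infinite order, and $\tau\in C$ a torsion point. Define $\theta_h=\theta_h(Q,\tau)$ as follows.
\begin{itemize}
\item If $C=\Ga$, so that $\tau=0$, put $\theta_h=h$.
\item If $C=\Gm$, with $Q=\gamma$ and $\tau=\zeta$, put $\theta_h=\gamma^h-\zeta$.
\item If $C$ is an elliptic curve with Weierstra\ss\ coordinate $x$, put $\theta_1=\theta_2=1$ and
$$
\theta_{h-1}\theta_{h+1}=\bigl(x(Q)-x(hQ-\tau)\bigr)\theta_h^2\qquad(h\ge2).
$$
\end{itemize}
The last is the elliptic sequence of \cite{PS} with translation $-\tau$. For $\tau=0$ it is Ward's sequence, up to a factor $c\,\alpha^h$. In all three cases $(\theta_h)$ has finite rank and lives on $(hQ)$ with divisor $(\tau)$.

We call a prime divisor of $G$ \emph{special} if it is $\pi^*(\tau)$, where $\pi\colon G\to C$ is a quotient of dimension one with connected kernel and $\tau$ is torsion. We write $[j]$ for multiplication by $j$.

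\begin{lemma}\label{le:special}
Suppose that $G$ carries a progression. Let $Z$ be a prime divisor such that $[j]Z$ lies in a fixed proper closed subset of $G$ for infinitely many $j$. Then $Z$ is special.
\end{lemma}

\begin{proof}
Let $z\in Z(\C)$ be generic over $\Qb$, and let $\Gamma$ be the closure of $\Z z$ in $G_\C$. By (F1), $\Gamma\ne G$. Let $V$ be the largest vector subgroup of $G$.

If $\Gamma+V\ne G$, we note that $\Gamma+V$ is defined over $\Qb$, because an algebraic subgroup of the semiabelian variety $G/V$ is the closure of its torsion points.

If $\Gamma+V=G$, then $G/\Gamma$ is a non-zero vector group, so $\Gamma$ lies in the kernel of a non-zero homomorphism to $\Ga$. Such a homomorphism is determined by its value at $P$. So there is only one such kernel, and it is defined over $\Qb$.

In both cases $z$, and with it $Z$, lies in a proper algebraic subgroup $\Gamma'$ defined over $\Qb$. Being a divisor, $Z$ is a component of $\Gamma'$. Take for $\pi$ the quotient by the identity component of $\Gamma'$.
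\end{proof}

\subsection{Common divisors}\label{ss:gcd}
Fix a progression $(x_h)$ and put $d=\dim G$. We work over a number field, which we enlarge as needed, with absolute values normalised to give the absolute height. `Almost all $v$' means all places outside a finite set \emph{that does not depend on $h$}.

We use the local heights $\lambda_{Y,v}\ge0$ attached to proper closed subschemes $Y$ of $\Gb$ \cite{Si87}. The following rules hold up to errors that are bounded at each place and zero at almost all places.
\begin{itemize}
\item They increase with $Y$. An intersection of subschemes gives the minimum, and a product of ideals gives the sum.
\item They extend additively to divisors, and $\lambda_{\dv g,v}=-\log|g|_v$.
\item $\lambda_{Y_i,v}(x)=\lambda_{Y,v}(x+iP)$.
\end{itemize}
Moreover $\sum_v\lambda_{Y,v}=m\hgt+O(1)$ if $Y$ is cut out by a form of degree $m$. For $Y\subset G$ we use the closure of $Y$. By (F2),
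$$
n_Y(h):=\sum_v\lambda_{Y,v}(x_h)=O(h^2).
$$

Since $\partial_1=\partial$, we have $\lambda_{\partial,v}(x_h)=O(h)$ for each $v$, and $\lambda_{\partial,v}(x_h)=0$ for almost all $v$. So the $x_h$ are integral points of a model of $G$ outside a finite set of primes. For almost all $v$, the number $\lambda_{Y,v}(x_h)$ is then the intersection multiplicity of $x_h$ with $Y$ at $v$, times a positive constant depending on $v$. In particular, for almost all $v$ it respects relations among subschemes of $G$, and pull-back by a given homomorphism, with no error.

If $(A_h)$ lives on $(x_h)$ with divisor $D$, then
\begin{equation}\label{eq:val}
-\log|A_h|_v=\lambda_{D,v}(x_h)\qquad\text{for almost all $v$ and all large $h$.}
\end{equation}
Indeed, for almost all $v$ both sides have second difference $-\log|f(x_h)|_v$, and both vanish at two fixed consecutive large values of $h$.

Call a sequence $u(h)\ge0$ \emph{negligible} if $\sum_{h\le X}u(h)=o(X^3)$.

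\begin{proposition}\label{pr:gcd}
Let $Y$ be a proper closed subscheme of $G$.
\begin{enumerate}
\item[(a)] For each place $v$, the sequence $\lambda_{Y,v}(x_h)$ is negligible.
\item[(b)] If $Y$ has codimension at least $2$, then $n_Y$ is negligible.
\item[(c)] If $Z$ is a prime divisor and $n_Z$ is negligible, then $Z$ is linear.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a large integer $J$. Constants $c_1,c_2,\ldots$ will not depend on $J$, though those implied by $O$ and $o$ may. By (F1), a given point lies on only finitely many $Y_i$. So we can choose $J$ positive integers $i$, one after another, in such a way that each new $Y_i$ contains no component of any intersection of the earlier ones. Call this set $I$. No $d+1$ of the $Y_i$ with $i\in I$ have a common point in $G$. Note also that if $u(h)=O(h^2)$ then
\begin{equation}\label{eq:average}
\sum_{h\le X}\,\sum_{i\in I}u(h+i)=J\sum_{h\le X}u(h)+O(X^2).
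\end{equation}

(a) The closures of $d+1$ of our translates meet only inside $\partial$. So all but $d$ of the numbers $\lambda_{Y,v}(x_{h+i})$, $i\in I$, are $O(h)$. Each of the others is at most $c_1h^2+O(h)$. By \eqref{eq:average},
$$
\limsup_{X\to\infty}X^{-3}\sum_{h\le X}\lambda_{Y,v}(x_h)\le dc_1/J,
$$
and $J$ is arbitrary.

(b) The ideal of $Y$ contains a power of the product of the ideals of its components, so we may take $Y$ reduced and irreducible. The closures of the $Y_i$ all have the same degree $\delta$, since $G$ is connected. An irreducible variety of degree $\delta$ and dimension $k$ has Hilbert function at most $\delta\binom{m+k}{k}$ \cite{Ch}. So vanishing on all $J$ translates imposes at most $c_2Jm^{d-2}$ conditions on forms of degree $m$. The Hilbert function of $\Gb$ is at least $m^d/d!$. Hence there is a form $F$ of degree $m\le c_3\sqrt J$ that vanishes on every $Y_i$, $i\in I$, but not on $G$.

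By (F1), $F(x_h)\ne0$ for large $h$. For almost all $v$, at most $d$ of the numbers $\lambda_{Y,v}(x_{h+i})$ are non-zero, and each is at most $\lambda_{\dv F,v}(x_h)$. The remaining places are covered by (a). Therefore
$$
\sum_{i\in I}n_Y(h+i)\le dm\hgt(x_h)+(\text{negligible})\le c_4\sqrt J\,h^2+(\text{negligible}).
$$
By \eqref{eq:average}, the upper limit of $X^{-3}\sum_{h\le X}n_Y(h)$ is at most $c_4/\sqrt J$. Again $J$ is arbitrary.

(c) Let $\mathcal K$ be the set of rational functions $g$ on $G$ for which $\hgt\bigl(g(x_h)\bigr)$ is negligible. The usual bounds for the height of a sum, a product and a root of a polynomial show that $\mathcal K$ is a field, algebraically closed in $\Qb(G)$. It is stable under translation by $\pm P$.

At a general point $x$, the differentials of the members of $\mathcal K$ have a common kernel $\mathfrak h(x)\subset\operatorname{Lie}G$, of codimension $\operatorname{trdeg}\mathcal K$. The rational map $x\mapsto\mathfrak h(x)$ to a Grassmannian is invariant under $P$, so it is constant. Let $H'$ be the algebraic group of translations that fix every member of $\mathcal K$. Its Lie algebra consists of the invariant derivations that kill $\mathcal K$, so it contains $\mathfrak h$. Hence $\Qb(G/H')$ is algebraic over $\mathcal K$, and so equals $\mathcal K$.

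If $G/H'$ were not linear, it would map onto a non-zero abelian variety. There $P$ has infinite order, so the image of $x_h$ has height $\gg h^2$. That is impossible, because the ratios of its projective coordinates belong to $\mathcal K$. Thus $H\subset H'$, and every member of $\mathcal K$ is invariant under $H$.

Every divisor class on $G$ comes from its abelian quotient, because $G$ is a Zariski locally trivial bundle over that quotient with fibre $\Ga^a\times\Gm^b$. So the theorem of the square provides $g$ with divisor $Z_1+Z_{-1}-2Z$ on $G$. Its other poles lie in $\partial$, whence
$$
\hgt\bigl(g(x_h)\bigr)=\sum_v\log^+|g(x_h)|_v\le2n_Z(h)+O(h).
$$
So $g\in\mathcal K$, and its polar divisor $2Z$ is stable under $H$.
\end{proof}

\begin{corollary}\label{co:key}
Let $D$ and $D'$ be effective divisors with $\lambda_{D,v}(x_h)\le\lambda_{D',v}(x_h)$ for almost all $v$ and all large $h$. Then $\ord_ZD\le\ord_ZD'$ for every prime divisor $Z$ that is not linear. If $D$ and $D'$ are both linear, then $D\le D'$.
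\end{corollary}

\begin{proof}
Cancel the common part of $D$ and $D'$, and let $Z$ be a remaining component of $D$. For almost all $v$ we have
$$
\lambda_{Z,v}(x_h)=\min\bigl(\lambda_{Z,v}(x_h),\lambda_{D',v}(x_h)\bigr)=\lambda_{Z\cap D',v}(x_h),
$$
and $Z\cap D'$ has codimension at least $2$. By (a) and (b), $n_Z$ is negligible. By (c), $Z$ is linear.

For the second claim write $D=\dv\ell$ and $D'=\dv\ell'$, and put $g=\ell'/\ell$. The numbers $g(x_h)$ are quotients of two linear recurrence sequences and are integral at almost all $v$. By van der Poorten's theorem they satisfy a linear recursion. So the translates $g_i$, $i\ge0$, span a space of finite dimension and have only finitely many polar components between them. Since the translates of a prime divisor are distinct, $g$ has no pole on $G$.
\end{proof}

\subsection{Asides}
Proposition~\ref{pr:gcd}(b) is an averaged form of the bound for greatest common divisors that Silverman \cite{Si05} derives from Vojta's conjecture. Levin \cite{Le} has very recently proved that bound, with no averaging, on abelian surfaces. We need it in every dimension and on groups that are not complete, and for us the average is enough.

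Bounding a common divisor by means of an auxiliary hypersurface is a known device. See Barrios \cite{Ba}, and Matsuzawa \cite{Ma}, who applies it to the preimages of a subscheme under a rational map. A single translate gains nothing in our setting, since translation preserves degrees. The saving comes from putting $J$ translates on one hypersurface of degree about $\sqrt J$.

The step from (b) to an inclusion of divisors follows the Key Lemma of Corvaja and Noguchi \cite{CN}. They work with holomorphic curves, for which the analogue of (b) is due to Noguchi, Winkelmann and Yamanoi.

\subsection{Quotients and divisibility}
We can now prove the two main results.

\begin{theorem}\label{th:hadamard}
Let $(A_h)$ and $(B_h)$ have finite rank, and suppose that $B_h/A_h$ is integral outside a fixed finite set of primes for all large $h$. Then there is an $N\ge1$ with the following property. On each residue class modulo $N$ there is a linear recurrence sequence $(L_h)$ such that both $(A_h/L_h)$ and $(L_hB_h/A_h)$ have finite rank. If $(A_h)$ lives on an abelian variety, one may take $L_h=1$.
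\end{theorem}

\begin{proof}
By Proposition~\ref{pr:group}, on each residue class the two sequences live on one progression, say with divisors $D$ and $D'$. Let $\dv\ell$ be the linear part of $D$, and put $L_h=\ell(x_h)$. By \eqref{eq:val} and Corollary~\ref{co:key},
$$
\dv\ell\le D\le D'+\dv\ell.
$$
Now apply Proposition~\ref{pr:divisor}.

If $(A_h)$ lives on an abelian variety, use that variety as a factor in the last step of the proof of Proposition~\ref{pr:group}. Then $D$ is pulled back from it. Since $H$ maps onto it, no component of $D$ is linear.
\end{proof}

\begin{theorem}\label{th:ward}
A sequence $(A_h)$ of finite rank is a divisibility sequence if and only if, for some $N\ge1$ and all large $h$,
\begin{equation}\label{eq:product}
A_h=c_h\,\alpha_h^{\,h}\,\beta_h^{\,h^2}\,\prod_{i=1}^s\ \prod_{\tau}\ \theta_h(Q_i,\tau)^{\mu_i(h,\tau)}.
\end{equation}
Here the non-zero algebraic numbers $c_h$, $\alpha_h$, $\beta_h$ depend only on $h$ modulo $N$. Each $Q_i$ is a point of infinite order on a group $C_i$, which is $\Ga$, $\Gm$ or an elliptic curve. Each $\mu_i$ is a finitely supported function from $\Z/N\Z\times(C_i)_{\rm tors}$ to the non-negative integers, and
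\begin{equation}\label{eq:monotone}
\mu_i(ja,j\tau)\ge\mu_i(a,\tau)\qquad\text{for all $a$, $\tau$ and all $j\ge1$.}
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that \eqref{eq:product} and \eqref{eq:monotone} hold. Discard finitely many primes, so that the constants are units, the $C_i$ extend to group schemes, the points $\tau$ that occur have distinct reductions, and \eqref{eq:val} holds for each factor. At a remaining prime, $hQ_i$ meets at most one of the points $\tau$. If it does, $jhQ_i$ meets $j\tau$ with at least the same multiplicity. So \eqref{eq:monotone} shows that $A_h$ divides $A_{jh}$.

Conversely, let $(A_h)$ be a divisibility sequence. Take $N$, $G$ and $P$ from Proposition~\ref{pr:group}, and let $D^a$ be the divisor of the sequence on the class $a$ modulo $N$. For each $j\ge1$, \eqref{eq:val} gives
\begin{equation}\label{eq:star}
\lambda_{D^a,v}(hP)\le\lambda_{[j]^*D^{ja},v}(hP)
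\end{equation}
for almost all $v$ and all large $h\equiv a\pmod N$.

\emph{The non-linear components are special.} Fix $a$, and write $D^a=E+\Lambda$, where $\Lambda$ is the linear part. Let $Z$ be a component of $E$. For every $j\equiv1\pmod N$, \eqref{eq:star} and Corollary~\ref{co:key} show that $[j]Z$ lies in $D^a$. By Lemma~\ref{le:special}, $Z$ is special. So, allowing repetitions,
$$
E=\sum_{k=1}^t\rho_k^*(\tau_k)
$$
for certain quotients $\rho_k$ of dimension one and torsion points $\tau_k$.

\emph{So are the linear components.} Here we must rule out that $\Lambda$ is absorbed by the larger contribution of $[j]^*E$ to \eqref{eq:star}. Let $j$ run over the primes congruent to $1$ modulo $N$ and modulo the orders of the $\tau_k$. For these $j$,
$$
[j]^*E=E+R^j,\qquad R^j=\sum_{k=1}^t\ \sum_{\sigma\text{ of order }j}\rho_k^*(\tau_k+\sigma).
$$
For a given $x\in G$ and a given $k$, the point $\rho_k(x)-\tau_k$ has only one order. So no $t+1$ of the divisors $R^j$ have a common point. Take any set $\mathcal J$ of $t+1$ of our primes. For almost all $v$ and each large $h\equiv a$, some $j\in\mathcal J$ has $\lambda_{R^j,v}(hP)=0$. For that $j$ the term $E$ cancels from \eqref{eq:star}, and therefore
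$$
\lambda_{\Lambda,v}(hP)\le\sum_{j\in\mathcal J}\lambda_{[j]^*\Lambda,v}(hP).
$$
Only linear divisors occur here, so Corollary~\ref{co:key} gives $\Lambda\le\sum_{j\in\mathcal J}[j]^*\Lambda$. As $\mathcal J$ was arbitrary, each component $Z$ of $\Lambda$ has $[j]Z\subset\Lambda$ for all but at most $t$ of our primes. By Lemma~\ref{le:special}, $Z$ is special.

\emph{The product formula.} We now have quotients $\pi_i\colon G\to C_i$, $1\le i\le s$, with distinct connected kernels, such that
$$
D^a=\sum_{i=1}^s\sum_\tau\mu_i(a,\tau)\,\pi_i^*(\tau)\qquad\text{for every $a$.}
$$
Put $Q_i=\pi_i(P)$. On the class $a$, the double product in \eqref{eq:product} lives on the same progression as $(A_h)$ and has the same divisor. So \eqref{eq:product} follows from Proposition~\ref{pr:divisor}.

\emph{The inequalities.} We prove \eqref{eq:monotone} for $i=1$, say, and for fixed $a\ge1$, $\tau$ and $j$. Its two sides are the multiplicities of $Z=\pi_1^*(\tau)$ in $[j]^*D^{ja}$ and in $D^a$. If $C_1$ is elliptic, then $Z$ is not linear and Corollary~\ref{co:key} applies.

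Otherwise it suffices, by \eqref{eq:star}, to find infinitely many $v$, each with arbitrarily large $h\equiv a$, such that modulo $v$ the point $hP$ lies on $Z$ and on no other component of $[j]^*D^{ja}$. Those other components are $\pi_i^*(\sigma)$, with $\sigma$ in certain finite sets $\Sigma_i$ of torsion points, and $\tau\notin\Sigma_1$. At most one $C_i$ is $\Ga$, because $\Z P$ is dense, and for it we may take $\pi_i(hP)=h$.

Let $G'$ and $P'$ be the images of $G$ and $P$ in the product of the $C_i$ other than $\Ga$. Choose a torsion point $w\in G'$ with $\pi_i(w)\notin\Sigma_i$ for each of those $i$, and with $\pi_1(w)=\tau$ if $C_1=\Gm$. This can be done because the $\pi_i$ have distinct connected kernels on $G'$, and torsion points are dense in $G'$ and in its torsion cosets. Choose $w'\in G'$ with $aw'=w$, and a multiple $n$ of $N$ with $nw'=0$.

The multiples of $P'-w'$ are dense in the connected group $G'$. Perucca \cite{Pe} proves that if a point of infinite order on a product of a torus and an abelian variety generates a subgroup with connected closure, then its order modulo $v$ is prime to any given $n$ for a set of $v$ of positive density. (If $G'=0$ we need no such theorem.) Take such a $v$, with large residue characteristic $p$, and let $m$ be the part prime to $p$ of the order of $P'-w'$ modulo $v$. Choose $h$ with
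$$
h\equiv a\pmod n,\qquad h\equiv0\pmod m,
$$
and with $p\mid h$ if and only if $C_1=\Ga$.

Modulo $v$ we then have $hP'=w+z$, where the order of $z$ is a power of $p$. The points $w$ and $\sigma\in\Sigma_i$ have orders prime to $p$, so $\pi_i(hP')\equiv\sigma$ would force $\pi_i(w)\equiv\sigma$. That is false for large $p$. If $C_1=\Gm$, then $\pi_1(z)$ is trivial, so $hP$ lies on $Z$; and it avoids the additive component, since $p\nmid h$. If $C_1=\Ga$, then $hP$ lies on $Z$ since $p\mid h$. This completes the proof.
\end{proof}

\subsection{Comments}
\subsubsection{}
If $\Sigma$ is a finite subgroup of $C$, then by Proposition~\ref{pr:divisor} the product $\prod_{\tau\in\Sigma}\theta_h(Q,\tau)$ is, up to a factor $c\,\alpha^h\beta^{h^2}$, the untranslated sequence of $C/\Sigma$. Taking $\Sigma$ large gives the counterpart of the theorem of \cite{BPP}: \emph{outside finitely many primes, every divisibility sequence of finite rank divides a product of copies of $(h)$, Lucas sequences, and sequences of Ward.}

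For $N=1$ every product \eqref{eq:product} has finite rank, and \eqref{eq:monotone} says that each set $\{\mu_i\ge k\}$, $k\ge1$, is a union of finite subgroups. So the building blocks are least common multiples, as Granville found in the linear case. For instance, if $\tau$ and $\tau'$ are distinct points of order $2$ on an elliptic curve, then $\theta_h(Q,0)\theta_h(Q,\tau)\theta_h(Q,\tau')$ is a divisibility sequence.

\subsubsection{}
Suppose that a divisibility sequence lives on a group with no quotient of dimension one, such as a simple Jacobian of genus $2$ or more. That group has no special divisor. So the proof of Theorem~\ref{th:ward}, with $N=1$, shows that the sequence is $c\,\alpha^h\beta^{h^2}$.

\subsubsection{}
Corvaja and Noguchi \cite{CN} prove that, for tori, divisibility between two sequences of intersection ideals forces an isogeny. They conjecture the same for semiabelian varieties. Corollary~\ref{co:key} gives their conclusion when the first group is not linear and the divisibility holds for all large indices.

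Precisely, for $i=1,2$ let $(hP_i)$ be a progression in $G_i$, and let $Z^i$ be a prime divisor of $G_i$ with trivial stabiliser. \emph{Suppose that $G_1$ is not linear, and that $\lambda_{Z^1,v}(hP_1)\le\lambda_{Z^2,v}(hP_2)$ for almost all $v$ and all large $h$. Then there is an isogeny $\phi\colon G_1\to G_2$ with $\phi(Z^1)=Z^2$ and $\phi(NP_1)=NP_2$ for some $N\ge1$.}

To see this, choose $N$ so that the closure $G$ of $\Z N(P_1,P_2)$ is connected, and let $\rho_1$, $\rho_2$ be its projections. Each component of $\rho_i^*Z^i$ maps onto $Z^i$. No component of $\rho_1^*Z^1$ is linear, since $\rho_1(H)\ne0$ does not stabilise $Z^1$. So each of them is a component of $\rho_2^*Z^2$. The group $\ker\rho_1$ permutes them, so its image in $G_2$ stabilises $Z^2$; hence $\ker\rho_1=0$. Put $\phi=\rho_2\rho_1^{-1}$. The identity component of $\ker\phi$ stabilises $Z^1$, so $\phi$ is an isogeny.

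\subsubsection{}
Several things are not proved here. Finite rank is a hypothesis: it is automatic for gaps up to $7$, but our arguments do not cover a sequence known only to satisfy one Somos relation of gap $8$ or more. We have also excluded sequences with infinitely many zero terms, and we do not describe what happens at the finitely many discarded primes.

In Theorem~\ref{th:hadamard} we assume divisibility for all large $h$, whereas for linear recurrence sequences Corvaja and Zannier \cite{CZ} need only infinitely many $h$. Nor do we know whether the factor $(L_h)$ can always be omitted. A linear recurrence sequence has logarithmic height $O(h)$, which is too small for the averages of \S\ref{ss:gcd} to detect.

\end{document}
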